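# A short proof that incremental structural laws induce distributive laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschowitz and Lafont model layered recursive definitions on syntax by incremental structural laws. Their main theorem turns any such law into a monad distributive law, and hence into an admissible monad morphism. We give a short proof of this theorem. We view the recursive clauses as an analogue of the Leibniz rule, and show that their solutions on a free algebra are freely determined by their values on generators. This yields an adjunction, whose monad is the lifting that corresponds to the desired distributive law. The description of algebras for the composite monad follows in a few lines.

## 1 Introduction

**Motivation.** Substitution, context application and partial differentiation are defined by recursion on syntax, and each such definition may call earlier ones. Hirschowitz and Lafont [8] represent the syntax by a free monad $S$, the functions already defined by a distributive law $TS\to ST$, and the next definition by an *incremental structural law*. Their main theorem [8, Theorem 4.2] adds the new function to the distributive law, without changing the initial algebra.

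The proof [8, Appendix C] extends the recursive clauses to terms of arbitrary depth through six successive families of morphisms. Coherence laws are carried from one family to the next by diagram chases, parts of which are checked in Coq. Their later work [9] relies on the theorem by citation, and we know of no other proof.

**Contributions.** We prove the theorem, under the same hypotheses, in three steps.

1. We interpret the recursive clauses along an arbitrary homomorphism, and call the solutions **derivations**. They are stable under composition with homomorphisms.
2. We show that a derivation on a free algebra is freely determined by its values on generators. This is the only recursion in the proof.
3. We deduce that a certain forgetful functor has a left adjoint. The induced monad lifts $S$, so it amounts to a distributive law.

There are no coherence laws to check: the adjunction supplies functoriality, unit and multiplication at once. It also gives the characterisation of augmented algebras [8, Theorem 4.13], originally proved in a separate appendix. No result of [8] is used in our proofs.

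**Plan.** We state the theorem in §2 and study derivations in §3. We construct the adjunction and prove the theorem in §4, and conclude in §5.

**Related work.** The statement and the notions of structural law and augmented algebra come from [8]. So do two ingredients of our proof: the reduction to a monad lifting, and the use of the product of a right adjoint with the identity functor. The difference is that we evaluate the clauses in an algebra before performing the recursion, and then obtain the lifting from a universal property.

The recursion technique of Lemma 3.3 is known. It combines Bird and Paterson's generalised folds [4] with the tupling that underlies primitive recursion [13]; see [7] for a unified account. Matthes and Uustalu [12] derive the monad laws of substitution from unique solvability of an equation indexed by a morphism, an approach continued in [2]. Parametrised initiality plays a similar role for monoids [5, 6], as does structural recursion in Turi and Plotkin's lifting of free monads to coalgebras [14]. Our contribution is to apply this method to incremental structural laws. The word "derivation" is borrowed from algebra, where derivations are homomorphisms into dual numbers.

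**Notation and prerequisites.** We fix a locally finitely presentable category $\mathbf C$, with initial object $\emptyset$. An object name also denotes its identity morphism. For a monad $M$, we write $M\text{-}\mathbf{Alg}$ for its category of algebras. We use three standard facts.

- **(F1)** The category $\mathbf C$ is complete and cocomplete, and every cocontinuous endofunctor on it has a right adjoint ([1, Chapter 1] and [11, §V.8]).
- **(F2)** Every finitary endofunctor $H$ has a finitary free monad $H^*$. Restriction along the universal map $\eta_H\colon H\to H^*$ identifies monad algebras for $H^*$ with $H$-algebras. In particular, $H^*X$ is the free $H$-algebra on $X$ [10].
- **(F3)** If monads $T$ and $T'$ on $\mathbf C$ have a coproduct $T\oplus T'$, then restriction along the injections identifies $(T\oplus T')\text{-}\mathbf{Alg}$ with the category of objects carrying both algebra structures, and morphisms preserving both [10, Proposition 26.3].

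We also fix a finitary endofunctor $\Sigma$ and put $S=\Sigma^*$. Undecorated $\eta$ and $\mu$ are the unit and multiplication of $S$.

## 2 Distributive laws and incremental structural laws

In this section, we recall Beck's theorem and state the result to be proved.

### 2.1 Distributive laws

A **lifting** of $S$ to $M\text{-}\mathbf{Alg}$ is a monad $\bar S$ on $M\text{-}\mathbf{Alg}$ whose functor, unit and multiplication lie over those of $S$.

**Proposition 2.1** (Beck [3, §§1–2]). *Let $M$ be a monad on $\mathbf C$.*

*(i) Distributive laws $\lambda\colon MS\to SM$ correspond bijectively to liftings $\bar S$ of $S$ to $M\text{-}\mathbf{Alg}$. In one direction, $\bar S(X,\rho)=(SX,S\rho\circ\lambda_X)$. In the other, $\lambda_X=\bar\rho\circ MS\eta^M_X$, where $\bar\rho$ is the structure map of $\bar S(MX,\mu^M_X)$.*

*(ii) Such a law makes $SM$ a monad and $S\eta^M\colon S\to SM$ a monad morphism. Sending $x\colon SMX\to X$ to the $M$-algebra $x\circ\eta_{MX}$, equipped with $x\circ S\eta^M_X$, is an isomorphism $SM\text{-}\mathbf{Alg}\cong\bar S\text{-}\mathbf{Alg}$ over $\mathbf C$.*

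Given a distributive law $\delta\colon TS\to ST$, a **$\delta$-algebra** is an algebra for the corresponding lifting. It is thus a $T$-algebra $(A,b)$ with an $S$-algebra structure $a\colon SA\to A$ which is a $T$-algebra morphism. We write

$$\sigma_A=a\circ\eta_{\Sigma,A}\colon\Sigma A\to A,\qquad \alpha_A=a\circ Sb\colon STA\to A.$$

Morphisms of $\delta$-algebras commute with both maps.

The free $\delta$-algebra on a $T$-algebra $(X,b)$ is $SX$, with structure maps $\mu_X$ and $Sb\circ\delta_X$. Every $T$-algebra morphism $u\colon X\to A$ to a $\delta$-algebra thus extends uniquely along $\eta_X$ to a $\delta$-algebra morphism, namely $u^\sharp=a\circ Su$. Naturality and the unit laws give

$$\sigma_{SX}\circ\Sigma\eta_X=\eta_{\Sigma,X},\qquad \alpha_{SX}\circ ST\eta_X=Sb.\tag{1}$$

### 2.2 Main result

A monad $T$ is **constant-free** if $\eta^T_\emptyset$ is invertible. A monad morphism is **admissible** if its component at $\emptyset$ is invertible.

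**Definition 2.2** ([8]). An **incremental structural law** consists of

- a distributive law $\delta\colon TS\to ST$, with $T$ constant-free;
- a functor $\Gamma\colon\mathbf C^2\to\mathbf C$, cocontinuous in the first variable and finitary in the second;
- a natural transformation $d_{X,Y}\colon\Gamma(\Sigma X,Y)\to ST(\Gamma(X,STY)+X+Y)$.

We fix such a law. Let $\Gamma_S$ be the finitary endofunctor $X\mapsto\Gamma(X,SX)$, and let $T'=\Gamma_S^*$. Let $R=T\oplus T'$, with injections $i$ and $i'$, and put

$$\kappa_X=i'_X\circ\eta_{\Gamma_S,X}\colon\Gamma(X,SX)\to RX.$$

By (F2) and (F3), an $R$-algebra $\rho\colon RX\to X$ amounts to a $T$-algebra structure $b=\rho\circ i_X$ together with an arbitrary map $e=\rho\circ\kappa_X\colon\Gamma(X,SX)\to X$. Morphisms are the $T$-algebra morphisms $u$ such that $u\circ e=e'\circ\Gamma(u,Su)$. For the free algebra $RX$, we denote these two maps by

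$$b^R=\mu^R_X\circ i_{RX},\qquad e^R=\mu^R_X\circ\kappa_{RX}.$$

**Remark 1.** As in [8], the statement presupposes that $T\oplus T'$ exists. This is automatic when $T$ is finitary [10, §27]. We do not assume that $T$ is finitary.

**Theorem 2.3** ([8, Theorem 4.2]). *The incremental structural law induces a distributive law $\lambda\colon RS\to SR$ such that, for all $X$,*

$$\lambda_X\circ\kappa_{SX}\circ\Gamma(\eta_{\Sigma,X},\eta_{SX}\circ\eta_X)
=Sb^R\circ ST\big[e^R\circ\Gamma(\eta^R_X,Si_X),\ \eta^R_X,\ \eta^R_X\big]\circ d_{X,X}.\tag{2}$$

*Moreover, $R$ is constant-free, and $S\eta^R\colon S\to SR$ is admissible.*

**Remark 2.** Equation (2) is the diagram of [8, Theorem 4.2], with its arrows composed. The first summand in the right-hand path there is sent to $RX$ by

$$\mu^R_X\circ i'_{RX}\circ T'i_X\circ\eta_{\Gamma_S,TX}\circ\Gamma(\eta^T_X,STX).$$

This equals $e^R\circ\Gamma(\eta^R_X,Si_X)$, by naturality of $\eta_{\Gamma_S}$ and $i_X\circ\eta^T_X=\eta^R_X$.

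## 3 Derivations

In this section, we prove the two lemmas on which the theorem rests. An example first shows how they will be used.

### 3.1 On a simple example

On sets, let $\Sigma$ specify zero and successor, and let $T$ account for addition. We wish to define multiplication, with $\Gamma(X,Y)=X\times Y$. Given a homomorphism $f\colon B\to A$, consider maps $h\colon B\times B\to A$ such that

$$h(0,y)=0,\qquad h(s(x),y)=h(x,y)+f(y).$$

For $f$ the identity, these are the usual equations of multiplication. When $B=SX$, there is exactly one solution for each choice of values $h(x,y)$ with $x\in X$ and $y\in SX$. An $R$-algebra structure on $X$ provides such values, and hence a multiplication on $SX$.

Now suppose that $A$ also has a multiplication, and take any homomorphism $f\colon SX\to A$. Both $f(x\times y)$ and $f(x)\times f(y)$ solve the equations above. So $f$ preserves multiplication as soon as it does so for $x\in X$. This will be the universal property of $SX$.

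### 3.2 The abstract case

Let $f\colon B\to A$ be a $\delta$-algebra morphism. For any maps $u\colon Z\to A$ and $k\colon\Gamma(Z,B)\to A$ in $\mathbf C$, put

$$\Phi_f(u,k)=\alpha_A\circ ST\big[k\circ\Gamma(Z,\alpha_B),\ u,\ f\big]\circ d_{Z,B}\ \colon\ \Gamma(\Sigma Z,B)\to A.$$

This evaluates the recursive clauses in $A$, using $k$ for recursive calls, $u$ for subterms and $f$ for parameters.

For all $v\colon Z'\to Z$ and $r\colon B'\to B$ in $\mathbf C$, naturality of $d$ gives

$$\Phi_f(u,k)\circ\Gamma(\Sigma v,r)=\alpha_A\circ ST\big[k\circ\Gamma(v,\alpha_B\circ STr),\ u\circ v,\ f\circ r\big]\circ d_{Z',B'}.\tag{3}$$

If $r$ is a $\delta$-algebra morphism, then $\alpha_B\circ STr=r\circ\alpha_{B'}$, and (3) becomes

$$\Phi_f(u,k)\circ\Gamma(\Sigma v,r)=\Phi_{f\circ r}\big(u\circ v,\ k\circ\Gamma(v,r)\big).\tag{4}$$

**Definition 3.1.** A **derivation along** $f\colon B\to A$ is a map $h\colon\Gamma(B,B)\to A$ such that

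$$h\circ\Gamma(\sigma_B,B)=\Phi_f(f,h).\tag{5}$$

**Lemma 3.2.** *Consider $\delta$-algebra morphisms $B'\xrightarrow{r}B\xrightarrow{f}A\xrightarrow{q}A'$ and a map $h\colon\Gamma(B,B)\to A$.*

*(i) If $h$ is a derivation along $f$, then $q\circ h$ is one along $q\circ f$.*

*(ii) If $h$ is a derivation along $f$, then $h\circ\Gamma(r,r)$ is one along $f\circ r$. The converse holds when $r$ has a section in $\mathbf C$.*

*Proof.* For (i), postcompose (5) with $q$ and use $q\circ\alpha_A=\alpha_{A'}\circ STq$.

For (ii), precompose (5) with $\Gamma(\Sigma r,r)$. By $\sigma_B\circ\Sigma r=r\circ\sigma_{B'}$ and (4), the result is exactly equation (5) for $h\circ\Gamma(r,r)$ along $f\circ r$. If $r$ has a section, then $\Gamma(\Sigma r,r)$ is a split epimorphism and may be cancelled. ∎

**Lemma 3.3.** *Let $X$ be a $T$-algebra and $f\colon SX\to A$ a $\delta$-algebra morphism. For every $g\colon\Gamma(X,SX)\to A$, there is a unique derivation $h$ along $f$ such that $h\circ\Gamma(\eta_X,SX)=g$.*

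*Proof.* Put $B=SX$. By (F1), $\Gamma(-,B)$ has a right adjoint $G$. Let $W=A\times GA$. Maps $Z\to W$ correspond bijectively to pairs of maps $u\colon Z\to A$ and $k\colon\Gamma(Z,B)\to A$. We write $\langle u,k\rangle$ for the map corresponding to such a pair, so that

$$\langle u,k\rangle\circ v=\langle u\circ v,\ k\circ\Gamma(v,B)\rangle.$$

Write the identity of $W$ as $\langle u_0,k_0\rangle$, and make $W$ a $\Sigma$-algebra by

$$w=\langle\sigma_A\circ\Sigma u_0,\ \Phi_f(u_0,k_0)\rangle\colon\Sigma W\to W.$$

For any $v=\langle u,k\rangle$, we have $u_0\circ v=u$ and $k_0\circ\Gamma(v,B)=k$. So (4), with $r$ the identity, gives

$$w\circ\Sigma\langle u,k\rangle=\langle\sigma_A\circ\Sigma u,\ \Phi_f(u,k)\rangle.$$

Hence $\langle u,h\rangle\colon B\to W$ is a $\Sigma$-algebra morphism extending $\langle f\circ\eta_X,g\rangle\colon X\to W$ iff

$$\begin{aligned}
u\circ\sigma_B&=\sigma_A\circ\Sigma u, & u\circ\eta_X&=f\circ\eta_X,\\
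h\circ\Gamma(\sigma_B,B)&=\Phi_f(u,h), & h\circ\Gamma(\eta_X,B)&=g.
\end{aligned}$$

As $B$ is the free $\Sigma$-algebra on $X$, exactly one pair $(u,h)$ satisfies these equations. For the same reason, the first line is equivalent to $u=f$. The second line then says that $h$ is a derivation along $f$ restricting to $g$. ∎

## 4 From derivations to distributive laws

In this section, we build the adjunction (§4.1) and deduce Theorem 2.3 (§4.2). We then identify the algebras of the composite monad (§4.3).

### 4.1 Free augmented algebras

**Definition 4.1.** An **augmented algebra** is a $\delta$-algebra $A$ with a derivation $c\colon\Gamma(A,A)\to A$ along its identity. Morphisms are the $\delta$-algebra morphisms $q$ such that $q\circ c=c'\circ\Gamma(q,q)$. We denote the resulting category by $\mathbf{Aug}$.

These are the $(\delta,d)$-algebras of [8, §4.3]. Axiom (d1) there says that $A$ is a $\delta$-algebra, and (d2) is equation (5) for the identity.

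Morphisms of augmented algebras preserve $a$, $b$ and $c$, so we have a forgetful functor

$$V\colon\mathbf{Aug}\to R\text{-}\mathbf{Alg},\qquad (A,a,b,c)\mapsto(A,\ b,\ c\circ\Gamma(A,a)).$$

Conversely, let $(X,b,e)$ be an $R$-algebra. By Lemma 3.3, the $\delta$-algebra $SX$ has a unique derivation $\bar e$ along its identity such that

$$\bar e\circ\Gamma(\eta_X,SX)=\eta_X\circ e.\tag{6}$$

We denote this augmented algebra by $FX$.

**Proposition 4.2.** *Let $X$ be an $R$-algebra, $A$ an augmented algebra, and $u\colon X\to A$ a $T$-algebra morphism. Then $u^\sharp$ is a morphism $FX\to A$ of augmented algebras iff $u$ is a morphism $X\to VA$ of $R$-algebras.*

*Proof.* By Lemma 3.2, both $u^\sharp\circ\bar e$ and $c\circ\Gamma(u^\sharp,u^\sharp)$ are derivations along $u^\sharp$. By Lemma 3.3, they are equal iff their composites with $\Gamma(\eta_X,SX)$ are. By (6) and $u^\sharp=a\circ Su$, these composites are

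$$u\circ e\qquad\text{and}\qquad c\circ\Gamma(A,a)\circ\Gamma(u,Su).$$

Their equality says that $u$ is an $R$-algebra morphism. ∎

**Corollary 4.3.** *The assignment $F$ extends to a left adjoint of $V$, and the monad $VF$ is a lifting of $S$ to $R\text{-}\mathbf{Alg}$.*

*Proof.* Since $\eta_X^\sharp$ is the identity of $FX$, the proposition shows that $\eta_X\colon X\to VFX$ is an $R$-algebra morphism. It also shows that the bijection $u\mapsto u^\sharp$ restricts to

$$R\text{-}\mathbf{Alg}(X,VA)\cong\mathbf{Aug}(FX,A),$$

with inverse $f\mapsto f\circ\eta_X$. So $\eta_X$ is a universal arrow, and we get an adjunction $F\dashv V$ with unit $\eta$ [11, §IV.1].

The functor $F$ sends $u\colon X\to X'$ to $(\eta_{X'}\circ u)^\sharp=Su$. The counit at $A$ is $\mathrm{id}_A^\sharp=a$, which for $A=FX$ is $\mu_X$. Thus the functor, unit and multiplication of $VF$ lie over those of $S$. ∎

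### 4.2 Proof of the main result

*Proof of Theorem 2.3.* Let $\lambda$ be the distributive law that corresponds to $VF$ under Proposition 2.1(i).

*Equation (2).* Fix an object $X$. Let $A=F(RX)$, with carrier $SRX$ and derivation $c$, and put $j=\eta_{RX}\circ\eta^R_X\colon X\to A$. The structure map $\bar\rho$ of $VA$ satisfies $\bar\rho\circ\kappa_A=c\circ\Gamma(A,\mu_{RX})$. Since $\lambda_X=\bar\rho\circ RS\eta^R_X$, naturality of $\kappa$ gives

$$\lambda_X\circ\kappa_{SX}=c\circ\Gamma(S\eta^R_X,\ \mu_{RX}\circ SS\eta^R_X).$$

By (1), naturality and the unit laws, we also have

$$\begin{aligned}
S\eta^R_X\circ\eta_{\Sigma,X}&=\eta_{\Sigma,RX}\circ\Sigma\eta^R_X=\sigma_A\circ\Sigma j,\\
\mu_{RX}\circ SS\eta^R_X\circ\eta_{SX}\circ\eta_X&=S\eta^R_X\circ\eta_X=j,\\
\alpha_A\circ STj&=S(b^R\circ T\eta^R_X)=Si_X.
\end{aligned}$$

The left-hand side of (2) is therefore

$$\begin{aligned}
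&c\circ\Gamma(\sigma_A,A)\circ\Gamma(\Sigma j,j)\\
&\quad=\alpha_A\circ ST\big[c\circ\Gamma(j,Si_X),\ j,\ j\big]\circ d_{X,X}&&\text{by (5) and (3)}\\
&\quad=\alpha_A\circ ST\eta_{RX}\circ ST\big[e^R\circ\Gamma(\eta^R_X,Si_X),\ \eta^R_X,\ \eta^R_X\big]\circ d_{X,X}&&\text{by (6).}
\end{aligned}$$

As $\alpha_A\circ ST\eta_{RX}=Sb^R$ by (1), this is the right-hand side.

*Admissibility.* Both $T\emptyset$ and $\Gamma(\emptyset,S\emptyset)$ are initial. Hence $\emptyset$ has a unique $R$-algebra structure, and every map from it to an $R$-algebra is a morphism. So $\emptyset$ is an initial $R$-algebra, as is $R\emptyset$. It follows that $\eta^R_\emptyset$ is invertible, and so is $S\eta^R_\emptyset$. ∎

Taking $T$ to be the identity monad gives the theorem on simple structural laws [8, §3.2].

### 4.3 Algebras of the composite monad

**Theorem 4.4** ([8, Theorem 4.13]). *There is an isomorphism $SR\text{-}\mathbf{Alg}\cong\mathbf{Aug}$ over $\mathbf C$, sending $x\colon SRX\to X$ to*

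$$a=x\circ S\eta^R_X,\qquad b=x\circ\eta_{RX}\circ i_X,\qquad c=x\circ\eta_{RX}\circ\kappa_X\circ\Gamma(X,\eta_X).$$

*Proof.* By Proposition 2.1(ii), it suffices to invert the comparison functor $K\colon\mathbf{Aug}\to VF\text{-}\mathbf{Alg}$, which sends $A$ to $(VA,a)$.

A $VF$-algebra is a $\delta$-algebra $(X,a,b)$ with a map $e\colon\Gamma(X,SX)\to X$ such that

$$a\circ\bar e\circ\Gamma(SX,\mu_X)=e\circ\Gamma(a,Sa).$$

Put $c=e\circ\Gamma(X,\eta_X)$. Precomposing the equation with $\Gamma(SX,\eta_{SX})$ gives

$$a\circ\bar e=c\circ\Gamma(a,a).\tag{7}$$

By Lemma 3.2(i), the left-hand side is a derivation along the $\delta$-algebra morphism $a$. Since $a$ has the section $\eta_X$, Lemma 3.2(ii) shows that $c$ is a derivation along the identity. Precomposing (7) with $\Gamma(\eta_X,SX)$ gives $e=c\circ\Gamma(X,a)$, so $K$ sends $(X,a,b,c)$ to the given algebra.

This preimage is unique, because $c\circ\Gamma(X,a)\circ\Gamma(X,\eta_X)=c$. Finally, a map that preserves $e$ preserves $c$, by naturality of $\eta$. So $K$ is an isomorphism, and its inverse yields the stated formulas. ∎

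**Remark 3.** Our law is the one constructed in [8]. The lifting there equips $SX$ with a map of the form $k\circ\Gamma(SX,\mu_X)$. It is shown there that $\eta_X$ is a morphism, which is (6) for $k$. Their Theorem 4.13, applied to $SX$, says that $k$ is a derivation. Hence $k=\bar e$, by Lemma 3.3.

## 5 Conclusion and perspectives

We have obtained the distributive law of an incremental structural law from one universal property: $SX$ is the free augmented algebra on the $R$-algebra $X$. Finitariness was needed only to ensure that the free monads and right adjoints exist, and constant-freeness of $T$ only for the last sentence of Theorem 2.3.

Freeness of $S$ enters only through Lemma 3.3. This suggests an approach to the question, raised in [8], of syntax subject to equations. One would look for conditions on $d$ under which the algebra $W$ of that lemma satisfies the equations. We do not pursue this here.
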